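# A sharp lower bound for the number of observations needed in a graphical Gaussian model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known lower bounds on the sample size of a graphical Gaussian model exhibit data for which the maximum likelihood estimator fails to exist. They do not say whether such data are likely to occur. We prove that for every $d$-regular graph on $p$ vertices, the estimator based on $n\le c\sqrt d$ standard Gaussian observations exists with probability at most $e^{-cp}$, where $c>0$ is an absolute constant. The orders of both the sample size and the exponent are optimal. The theorem assumes no expansion and no relation between $d$ and $p$. It follows that for every graph the number of observations needed in probability lies between the square root of the degeneracy, up to a logarithmic factor, and the degeneracy plus one. It can be quadratically smaller than the number needed with probability one, again up to a logarithmic factor.

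## 1 Introduction

How many observations does one need before the maximum likelihood estimator (MLE) of a graphical Gaussian model exists? The question goes back to Dempster [12] and Lauritzen. Ben-David [4] calls it the D&L problem and gives two formalizations. Problem (I) asks for existence with probability one. Its answer is the weak Gaussian rank $\mathrm r_w(G)$, now usually called the maximum likelihood threshold. Problem (II) asks for existence for all data in general position, and its answer is the Gaussian rank $\mathrm r(G)$.

Both numbers can be decided by very rare data. A cycle of length $p$ has $\mathrm r_w=3$, yet two observations of independent variables suffice with probability $1-2/(p-1)!$ [9]. A sample size calculation therefore calls for a third formalization.

**D&L problem (III).** Given a graph $G$, determine how many observations are needed for the MLE to exist with non-negligible probability.

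The answer depends on the sampling distribution. We mainly consider independent variables, since their distribution belongs to every graphical model. In that case we call the least $n$ for which the MLE exists with probability at least $1/2$ the *median Gaussian rank* $\mathrm r_m(G)$.

The closest earlier results are as follows; see [5] for a recent survey. We write $\omega$ for the clique number and $\delta^*$ for the degeneracy.

- **(R1)** [9, 4] Every graph satisfies $\omega(G)\le \mathrm r_w(G)\le \mathrm r(G)\le\delta^*(G)+1$. Rigidity theory gives a finer upper bound on $\mathrm r_w$ [20, 15].
- **(R2)** [7] For $2\le a\le b$ we have $\mathrm r_w(K_{a,b})=\min\{a+1,M\}$, where $M$ is the least integer with $M(M+1)/2\ge a+b$.
- **(R3)** [6, 22, 18] A globally rigid subgraph bounds $\mathrm r_w$ from below. Together with the theorems of Villányi and Mader, this gives $\mathrm r_w(G)\ge c\sqrt{\delta^*(G)}$.
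- **(R4)** [7, 11] For a complete bipartite graph, the MLE exists exactly when a quadric separates the data vectors of the two parts. Cover's counting theorem therefore applies to $K_{d,d}$.

The bound in (R3) shows only that the MLE fails with positive probability. On every bipartite graph it also *exists* with positive probability, already for two observations. We know of no general lower bound for $\mathrm r_m$ other than the clique number. We prove the following.

**Theorem 1.1.** *For every $K\ge1$ there is $c=c(K)>0$ with the following property. Suppose that $G$ has a subgraph on $q$ vertices whose degrees all lie in $[d,Kd]$. Take $n$ independent observations from $\mathcal N(0,\Sigma)$, with $\Sigma$ diagonal and positive definite. If $1\le n\le c\sqrt d$, then*
$$\Pr(\text{the MLE exists})\le e^{-cq}.$$

Section 5 derives these consequences.

- **(a)** Every $d$-regular graph satisfies $c\sqrt d\le \mathrm r_m(G)\le d+1$, and both orders are attained. The exponent $cq$ has the right order for every bipartite regular graph when $n\geq2$.
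- **(b)** Every graph on $p$ vertices with at least one edge satisfies
$$c\sqrt{\delta^*/\log(32p/\delta^*)}\le \mathrm r_m(G)\le\delta^*+1.$$
- **(c)** Hence $\mathrm r_w(G)\le \mathrm r(G)\le C\,\mathrm r_m(G)^2\log p$, and the exponent $2$ cannot be lowered.
- **(d)** For any $\Sigma$ of bounded condition number, a $d$-regular graph needs at least $cd^{1/3}$ observations.

The idea of the proof is this. If the MLE exists, it supplies a test at each vertex. The data at that vertex pass the test, whereas fresh Gaussian data fail it with constant probability. This is not yet a contradiction, because the MLE has many parameters and is fitted to the data. We show that the tests can be reproduced from only $O(n^2q/d)$ real numbers, which is too few to pass about $q$ tests by overfitting.

The main obstacle is a skew-symmetric term that accumulates along long cycles. We control it with a tower of forests, adapted from the low-stretch constructions of [1, 3]. The use of random projections to reduce the number of parameters follows [2]. Taking more samples on coarser levels is the idea of multilevel Monte Carlo [14].

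Section 2 fixes notation and recalls the probabilistic tools. Section 3 describes the existence of the MLE geometrically and records some properties of Gaussian data. Section 4 proves Theorem 1.1, and Section 5 gives the applications. Two lemmas are proved in the appendices.

## 2 Preliminaries

### 2.1 Graph theoretical notation

The set of neighbours of $v$ is $\mathrm{ne}(v)$. The degeneracy $\delta^*(G)$ is the largest minimum degree of a subgraph. An *arc* is an ordered pair $(v,u)$ of adjacent vertices.

A *random vertex* is always chosen with probability proportional to its degree. A random vertex $v$ followed by a uniform neighbour $u$ gives a uniform arc. Given $u$, the vertex $v$ is then uniform in $\mathrm{ne}(u)$. If there are $q$ vertices and all degrees lie in $[d,Kd]$, each vertex has probability at most $K/q$.

### 2.2 Matrix algebra notation

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. For vectors $h,h'$ we set $h\wedge h'=hh'^\top-h'h^\top$. The average over a finite set $S$ is $\operatorname{avg}_S$.

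### 2.3 The maximum likelihood problem

The model of $G$ consists of the distributions $\mathcal N(0,\Sigma)$ for which $\Sigma^{-1}$ vanishes on pairs of distinct non-adjacent vertices. Let $x_v\in\mathbb R^n$ be the vector of the $n$ observed values of the variable $v$.

**Proposition 2.1** ([12]; see [4]). *The MLE exists if and only if there is a positive definite matrix $P$ with $P_{uv}=\langle x_u,x_v\rangle$ whenever $u=v$ or $uv$ is an edge.*

In particular, existence is preserved by rescaling variables, passing to a subgraph, or adding observations.

### 2.4 Probabilistic tools

**Lemma 2.2.** *There is $c_0\in(0,1)$ such that the following hold for every polynomial $Z$ in a Gaussian vector.*

*(a) If $\deg Z\le2$, then $\Pr(Z\le \mathbb EZ-c_0\sqrt{\operatorname{Var}Z})\ge c_0$.*

*(b) If $\deg Z\le4$ and $Z\ge0$, then $\Pr(Z\ge \mathbb EZ/2)\ge c_0$. The mean of $\nu$ independent copies of $Z$ is below $\mathbb EZ/2$ with probability at most $e^{-c_0\nu}$.*

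These statements follow from the equivalence of moments of Gaussian polynomials [16], the Paley–Zygmund inequality, and the lower-tail bound for sums of non-negative variables [8].

**Lemma 2.3.** *(a) [23, 19] Any $M\ge N$ polynomials of degree at most $4$ on $\mathbb R^N$ have at most $(CM/N)^N$ sign patterns, where zero is allowed as a sign.*

*(b) [21] Let $y_1,\dots,y_q$ be independent and let $1\le N\le q$. Suppose that $\varphi_i(\theta,y)\in[0,1]$ is determined by the signs of $M$ polynomials of degree at most $4$ in $\theta\in\mathbb R^N$, whose coefficients depend on $i$ and $y$. Then*
$$\Pr\Big(\exists\theta:\ \sum_i\big(\varphi_i(\theta,y_i)-\mathbb E\varphi_i(\theta,y_i)\big)>tq\Big)\le 2(CMq/N)^Ne^{-t^2q/8}.$$

Part (b) is the usual symmetrization bound, which does not require identical distributions. Part (a) counts the patterns on the doubled sample.

**Lemma 2.4.** *Let each event $E_\alpha$ have probability at most $p_0$ and depend only on a subset $S_\alpha$ of $q$ independent variables. Let $\mu$ be a probability distribution on the finitely many indices $\alpha$, with $\mu\{\alpha:u\in S_\alpha\}\le r/q$ for every $u$. Then*
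$$\Pr\big(\mu\{\alpha:E_\alpha\text{ occurs}\}\ge\eta\big)\le(2p_0^{\eta})^{q/r}.$$

*Proof.* Put $f_\alpha=p_0^{-\mathbf 1(E_\alpha)}$. Finner's inequality [13] gives
$$\mathbb E\prod_\alpha f_\alpha^{\mu_\alpha q/r}\le\prod_\alpha(\mathbb Ef_\alpha)^{\mu_\alpha q/r}\le2^{q/r}.$$
Now apply Markov's inequality. ∎

**Remark 2.5.** Suppose that an event depending on the data and on auxiliary randomness has probability at most $e^{-cq}$. By Markov's inequality, its conditional probability given the data is at most $e^{-cq/2}$, except on a set of data of probability at most $e^{-cq/2}$.

## 3 Completions of Gaussian data

In Sections 3 and 4 the graph $G$ has $q$ vertices and degrees in $[d,Kd]$, with $d\ge n^2$. The vectors $x_v$ are independent standard Gaussian vectors.

Constants $C,c$ depend only on $K$. Constants $C',c'$ may also depend on other fixed parameters. We take $n$ large in terms of all these constants, and $o(\cdot)$ refers to $n\to\infty$, uniformly in $G$. An event holds *with overwhelming probability* if its probability is at least $1-e^{-c'q}$.

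### 3.1 An alternative description of existence

Suppose that the MLE exists. Factoring the matrix $P$ of Proposition 2.1 gives linearly independent vectors $z_v\in\mathbb R^q$ such that
$$|z_v|=|x_v|\ \text{ for every vertex},\qquad\langle z_u,z_v\rangle=\langle x_u,x_v\rangle\ \text{ for every edge}.$$
We call $z$ a *completion*.

**Proposition 3.1.** *Let $z$ be a completion. If $\sum_{u\in\mathrm{ne}(v)}w_ux_u=x_v$, then*
$$\Big|\sum_uw_uz_u\Big|^2-|x_v|^2\ge0.$$

*Proof.* We have $\langle\sum w_uz_u,z_v\rangle=|x_v|^2=|z_v|^2$. Hence the left side equals $|\sum w_uz_u-z_v|^2$. ∎

### 3.2 Some basic properties of the data

Fix $\varepsilon\in(0,1)$. Call a vertex $v$ *balanced* if, for every symmetric matrix $M$ with $|M|\le1$, the numbers $y_u=x_u^\top Mx_u-\operatorname{tr}M$ satisfy
$$\big|\operatorname{avg}_{\mathrm{ne}(v)}y_u\big|\le\varepsilon,\qquad \operatorname{avg}_{\mathrm{ne}(v)}\big(|y_u|-8/\varepsilon\big)_+\le\varepsilon. \tag{3.1}$$
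Call a set $S$ of $k$ vertices *spread* if
$$\sum_{u\in S}x_ux_u^\top\preceq(1+\varepsilon)kI,\qquad\sum_{u\in S'}x_ux_u^\top\succeq\frac k{800}I\quad\text{for all }S'\subseteq S\text{ with }|S'|\ge k/4.$$

**Lemma 3.2.** *Fix $\varepsilon,\eta>0$. Suppose that $C(\varepsilon)n\le k\le d$ and $d\ge C(\varepsilon)n^2$, for a sufficiently large $C(\varepsilon)$. With overwhelming probability the data are such that each of the following has probability at most $\eta$:*

1. *a random vertex $u$ has $|x_u|^2>2n$;*
2. *a random vertex is not balanced;*
3. *a uniform $k$-subset of the neighbourhood of a random vertex is not spread.*

The proof is in Appendix B.

The next lemma says that a family of matrices with few parameters cannot be aligned with the data. A *system* assigns to each arc $(v,u)$ a matrix $M_{vu}(\theta)$ with $n$ columns. Its entries are polynomials of degree at most $2$ in $\theta\in\mathbb R^N$, where $N\le q/d^{1/3}$.

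**Lemma 3.3.** *For every $\eta>0$ there is $T$ such that each fixed system has the following property with overwhelming probability. For every Gaussian distribution of $\theta$, all but a fraction $\eta$ of the arcs satisfy*
$$T^{-1}\,\mathbb E_\theta|M_{vu}|^2\le \mathbb E_\theta|M_{vu}x_u|^2\le T\,\mathbb E_\theta|M_{vu}|^2. \tag{3.2}$$

*Proof.* Call an arc *atypical for $\theta$* if one of the numbers $|M_{vu}(\theta)x_u|^2$ and $|M_{vu}(\theta)|^2$ exceeds $T_1$ times the other. For fixed $\theta$ this has probability at most $1/T_1+\sqrt{e/T_1}$, by Markov's inequality and a Laplace transform bound. Choose $T_1$ so that this is at most $\eta_1=c_0\eta/(4K)$.

Let $\varphi_u$ be the number of atypical arcs ending at $u$, divided by $Kd$. It is determined by at most $2Kd$ polynomials, and $N\log(Cdq/N)=o(q)$. By Lemma 2.3(b), with overwhelming probability the fraction of atypical arcs is at most $2K\eta_1$ for every $\theta$.

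Put $T=4T_1/c_0$. If (3.2) fails for an arc, then that arc is atypical with $\theta$-probability at least $c_0/2$. To see this, apply Lemma 2.2(b) to the quantity with the larger mean and Markov's inequality to the other. Averaging over $\theta$ shows that such arcs form a fraction at most $4K\eta_1/c_0=\eta$. ∎

**Corollary 3.4.** *There is $T_0=T_0(K)$ such that the following holds with overwhelming probability. Let $(F_v)$ be any family of $q\times n$ matrices. For a uniform arc $(v,u)$ and an independently chosen uniform neighbour $v'$ of $u$,*
$$\Pr\big(|F_v-F_{v'}|>T_0\,|(F_v-F_{v'})x_u|\big)\le0.01.$$

*Proof.* Let $U,U'$ be independent random vertex sets, each containing every vertex independently with probability $10/d$. For each $u$ choose $v(u)\in\mathrm{ne}(u)\cap U$ and $v'(u)\in\mathrm{ne}(u)\cap U'$ uniformly. Both are defined with probability at least $1-2e^{-10}$, and they are then independent uniform neighbours of $u$.

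With probability at least $0.999$ we have $|U\cup U'|\le Cq/d$. In that case we obtain a system with parameters $(h_v)_{v\in U\cup U'}$, $h_v\in\mathbb R^n$, by assigning $(h_{v(u)}-h_{v'(u)})^\top$ to every arc ending at $u$. We assign zero if either vertex is undefined.

Apply Lemma 3.3 with $\eta=0.001$, and then Remark 2.5. For any family $(F_v)$, take $h_v=F_v^\top\xi$ with $\xi$ standard Gaussian. Averaging the resulting bound over the auxiliary choices proves the claim with $T_0=\sqrt T$. ∎

## 4 The proof of Theorem 1.1

By Section 2.3 we may assume that $G$ is the given subgraph and that $\Sigma=I$. It suffices to treat
$$n\ge n_0,\qquad C_0n^2\le d\le4C_0n^2,$$
for large constants $C_0$ and $n_0$. The general case follows by raising $n$ to $\lfloor\sqrt{d/C_0}\rfloor$.

Put $t=c_0/(100K)$ and choose an integer $J$ with $(1-c_0)^J\le t$. The remaining constants are chosen in this order:

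- a small $\lambda$, and then a small $\varepsilon$;
- $\eta=\varepsilon^2/8$, $\eta'=\eta/10^4$ and $m=\lceil1/\eta'\rceil$;
- a large $B$, and then a large $L$;
- large ratios $k/n$ and $s/n$, where $k,s$ are integers and $4\mid k$;
- finally $C_0$, and then $n_0$.

We exclude four sets of data, each of exponentially small probability. They come from Lemma 3.2 with $\eta'$ in place of $\eta$, from Corollary 3.4, and from Sections 4.3 and 4.6. None of them depends on a completion. We suppose that some remaining data have a completion $z$, and we derive a contradiction.

### 4.1 Random choices and local fits

The following choices, called the *design*, are independent of the data.

1. Put each vertex in a set $U$ independently with probability $10/d$. For each $v$, choose a uniform neighbour $o$ and then a uniform element $b(v)$ of $\mathrm{ne}(o)\cap U$. If that set is empty, let $b(v)$ be a fixed vertex $v_0$. Afterwards add $v_0$ to $U$.
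2. For each $u$, choose independent uniform neighbours $v_1(u),\dots,v_m(u)$.
3. For $i=1,2$, put each vertex in a set $A_i$ independently with probability $2k/d$. Let $R_i(v)$ be a uniform $k$-subset of $\mathrm{ne}(v)\cap A_i$ if possible, and of $\mathrm{ne}(v)$ otherwise. Thus $R_1(v)$ and $R_2(v)$ are independent uniform $k$-subsets of $\mathrm{ne}(v)$. Set $A=A_1\cup A_2$.

By Markov's inequality, with probability at least $1-t$ the design satisfies
$$|U|\le Cq/d,\qquad |A|\le Ckq/d. \tag{4.1}$$

Next we approximate the completion by a linear map near each vertex. Let $\rho_v$ be the infimum of the numbers $\rho$ for which some $q\times n$ matrix $F$ satisfies $|z_u-Fx_u|\le\rho$ on at least three quarters of $\mathrm{ne}(v)$. Since the $z_u$ are linearly independent and $3d/4>n$, we have $\rho_v>0$. Fix a matrix $F_v$ that achieves $2\rho_v$.

For an arc $(v,u)$ put
$$t_{vu}=|z_u-F_{b(v)}x_u|.$$
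Among the candidates $b(v_1(u)),\dots,b(v_m(u))$, let $a(u)$ be one that minimizes $|z_u-F_{a}x_u|$.

Finally, for a standard Gaussian vector $\xi\in\mathbb R^q$, set
$$\zeta_u=\langle z_u,\xi\rangle,\qquad h_a=F_a^\top\xi\in\mathbb R^n\quad(a\in U).$$

### 4.2 A tower of forests

A *tower* on $U$ is a sequence $U=U_0\supseteq U_1\supseteq\cdots$ ending in the empty set, together with a rooted spanning forest on each $U_i$. We require that $U_{i+1}$ consist of roots of the forest on $U_i$, and we call these roots *marked*.

For $a\in U$ put $a_0=a$. Let $a_{i+1}$ be the root of the tree containing $a_i$ if that root is marked. Otherwise let $a_{i+1}$ and all later terms be a dummy symbol $*$, with $h_*=0$.

Let $W_i(a)$ be the sum of $h_y\wedge h_{y'}$ over the steps $y\to y'$ of the forest path from $a_i$ to its root. It is zero if $a_i=*$. Define $W(a)=\sum_iW_i(a)$ and
$$\alpha_i(b,a)=h_{b_i}\wedge h_{a_i}+W_i(a)-W_i(b)-h_{b_{i+1}}\wedge h_{a_{i+1}}.$$
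The skew-symmetric matrix $\alpha_i(b,a)$ involves only the vectors $h_y$ with $y\in U_i$. Telescoping gives, for all $a,b\in U$,
$$h_b\wedge h_a=W(b)-W(a)+\sum_i\alpha_i(b,a). \tag{4.2}$$

Put $B_i=2^iB$, $Y_0=1$ and $Y_{i+1}=B_i^4Y_i$.

**Lemma 4.1.** *If the integer $B$ is large in terms of $\eta'$, there is a tower with the following properties.*

1. *$|U_{i+1}|\le B_i^{-50}|U_i|$.*
2. *Each edge of the forest on $U_i$ joins $b(v)_i$ to $a(u)_i$ for some arc $(v,u)$.*
3. *All but a fraction $\eta'$ of the arcs satisfy*
$$\sum_iY_{i+1}^{-5}\,\mathbb E_\xi|\alpha_i(b(v),a(u))|^2\le C\,|F_{b(v)}-F_{a(u)}|^4. \tag{4.3}$$

*Proof.* For an arc write $b=b(v)$, $a=a(u)$ and $l=|F_b-F_a|$. At level $0$ every arc is active. An active arc at level $i$ gives an edge $b_ia_i$ of length $Y_il$ in a multigraph on $U_i$. We maintain the inequality $|F_{b_i}-F_{a_i}|\le Y_il$.

Apply Lemma A.1 to this multigraph, with $\beta=2^{-i-1}\eta'$ and $M=B_i^{50}$. Its stretch factor $y$ is at most $B_i^3$ when $B$ is large. Discard the exceptional arcs. Over all levels they form a fraction at most $\eta'$. Every other active arc falls into one of two cases.

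In the first case a forest path of length at most $yY_il$ joins $b_i$ to $a_i$. Then $\alpha_i(b,a)$ is the sum of wedge products around the closed walk formed by this path and the edge. All later $\alpha_j(b,a)$ vanish, and the arc becomes inactive.

In the second case both ends have paths of length at most $yY_il$ to marked roots. Then $\alpha_i(b,a)$ is the sum around the closed walk
$$b_i\to a_i\rightsquigarrow a_{i+1}\to b_{i+1}\rightsquigarrow b_i.$$
The arc stays active, and $|F_{b_{i+1}}-F_{a_{i+1}}|\le(2y+1)Y_il\le Y_{i+1}l$.

In both cases the closed walk $p_0,p_1,\dots,p_r=p_0$ satisfies
$$\sum_j|F_{p_{j+1}}-F_{p_j}|\le(4y+2)Y_il\le Y_{i+1}l.$$
Because the walk is closed,
$$\sum_jh_{p_j}\wedge h_{p_{j+1}}=\sum_j(h_{p_j}-h_{p_0})\wedge(h_{p_{j+1}}-h_{p_j}).$$
The triangle inequality in $L^2$ and Gaussian fourth moments now give $\mathbb E|\alpha_i(b,a)|^2\le CY_{i+1}^4l^4$. Since $\sum_iY_{i+1}^{-1}\le1$, this proves (4.3). ∎

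The tower depends on $z$, but there are few possibilities for it. At each level its edges are images of pairs $(b(v),b(v'))$ where $v,v'$ have a common neighbour. There are at most $q(Kd)^2$ such pairs.

If $|U_i|\le N_i$, then the forest, its roots and its marks can be chosen in at most $(Cqd^2/N_i)^{N_i}$ ways. Under (4.1) the bounds $N_i$ decrease geometrically from $Cq/d$. Hence, for a fixed design satisfying (4.1), the tower belongs to a list that does not depend on the data and has size at most
$$\exp\big(C(q/d)\log d\big)=e^{o(q)}. \tag{4.4}$$
We shall also use the bound
$$\sum_iY_{i+1}^5|U_i|\le|U|\sum_iB_i^{20}\prod_{j<i}B_j^{-30}\le2B^{20}|U|. \tag{4.5}$$

### 4.3 Good arcs

For an arc $(v,u)$, with $b=b(v)$ and $a=a(u)$, define
$$\varrho_{vu}=\zeta_u-\langle h_b,x_u\rangle,$$
$$\ell_{vu}=\big(2(\zeta_u-\langle h_a,x_u\rangle)-\langle h_b-h_a,x_u\rangle\big)(h_b-h_a),$$
$$\Psi_{vu}=|\ell_{vu}|^2+\sum_iY_{i+1}^{-5}|\alpha_i(b,a)x_u|^2.$$
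Note that $\mathbb E_\xi\varrho_{vu}^2=t_{vu}^2$.

Draw a *pilot sample* of $\lceil\log^2n\rceil$ independent copies of $\xi$. Let $\hat t_{vu}^{\,2}$ and $\hat\Psi_{vu}$ be the sample means of $\varrho_{vu}^2$ and $\Psi_{vu}$. By Lemma 2.2(b) and the chi-square tail bound, each fixed arc satisfies
$$t_{vu}^2/2\le\hat t_{vu}^{\,2}\le2t_{vu}^2,\qquad\hat\Psi_{vu}\ge\mathbb E_\xi\Psi_{vu}/2 \tag{4.6}$$
with probability $1-o(1/k)$.

Call the arc *good* if $|x_u|^2\le2n$ and $\hat\Psi_{vu}\le L\hat t_{vu}^{\,4}$. Let $\Gamma_v$ be the set of $u$ for which $(v,u)$ is good. This set does not depend on step 3 of the design.

**Lemma 4.2.** *For large $L$ the data have the following property with overwhelming probability. Whatever the completion, a random vertex $v$ satisfies $|\Gamma_v|\ge(1-\eta)|\mathrm{ne}(v)|$ with probability at least $0.97$. This last probability is over $v$, the design and the pilot sample.*

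*Proof.* Fix a design satisfying (4.1). For each $j\le m$ and each tower in the list (4.4), we form two systems with parameters $(h_y)_{y\in U}$. Write $b=b(v)$ and $a=b(v_j(u))$. The first system is $(h_b-h_a)^\top$. The second stacks the matrices $Y_{i+1}^{-5/2}\alpha_i(b,a)$ vertically.

Apply Lemma 3.3 with $\eta'/m$ to all these $e^{o(q)}$ systems. By Remark 2.5, the data are with overwhelming probability such that a set of designs of probability at least $0.98$ satisfies both (4.1) and all the resulting conclusions.

For a uniform arc $(v,u)$, the vertices $v,v_1(u),\dots,v_m(u)$ are exchangeable given $u$ and the map $b$. Therefore
$$|z_u-F_{a(u)}x_u|\le t_{vu}$$
except with probability at most $1/(m+1)\le\eta'$. When this holds, $|(F_{b(v)}-F_{a(u)})x_u|\le2t_{vu}$.

Discard a further fraction $3\eta'$ of the arcs, so that (4.3) holds and (3.2) holds for both kinds of system. The remaining arcs satisfy
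$$|F_{b(v)}-F_{a(u)}|^2\le4Tt_{vu}^2,\qquad \mathbb E_\xi\Psi_{vu}\le CT^3t_{vu}^4.$$

Take $L=4CT^3/\eta'$. Markov's inequality for $\hat\Psi_{vu}$, the bounds (4.6), and Lemma 3.2 together discard probability at most $3\eta'$ more. The arcs that remain are good. Markov's inequality over $v$ then bounds the failure probability in the lemma by $0.02+7\eta'/\eta<0.03$. ∎

### 4.4 The tests

Fix a vertex $v$. Let $S_1$ consist of the $k/4$ elements of $R_1(v)\cap\Gamma_v$ with the smallest $\hat t_{vu}$, breaking ties in a fixed order. Put
$$S_2=R_2(v)\cap\Gamma_v,\qquad k'=|S_2|,\qquad C_i=\sum_{u\in S_i}x_ux_u^\top.$$
We say that $v$ is *tested* if $v\notin A$, if $R_i(v)\subseteq A_i$ and $|R_i(v)\cap\Gamma_v|\ge k/2$ for $i=1,2$, and if $C_1$ is invertible.

Let $v$ be tested. For $x\in\mathbb R^n$ and $\gamma\in\mathbb R^{\mathrm{ne}(v)}$, define coefficients on the disjoint union $S_1\sqcup S_2$ by
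$$w_u=\frac{\langle x_u,x\rangle}{k'}+\frac{\lambda\gamma_u}{\sqrt{k'}}\quad(u\in S_2),\qquad w_u=x_u^\top C_1^{-1}\Big(x-\sum_{u'\in S_2}w_{u'}x_{u'}\Big)\quad(u\in S_1). \tag{4.7}$$
Sums over $u$ below run over $S_1\sqcup S_2$. By construction $\sum w_ux_u=x$. Set
$$f_v(x,\gamma)=\Big|\sum w_uz_u\Big|^2-|x|^2=\mathbb E_\xi\Big(\sum w_u\zeta_u\Big)^2-|x|^2.$$
By Proposition 3.1, $f_v(x_v,\gamma)\ge0$ for every $\gamma$.

We now rewrite $f_v$ so that it can be estimated with few parameters. With $b=b(v)$, the identity $\sum w_ux_u=x$ gives
$$\Big(\sum w_u\zeta_u\Big)^2=\Big(\sum w_u\varrho_{vu}\Big)^2+\sum w_u\big\langle x,\ 2\zeta_uh_b-\langle h_b,x_u\rangle h_b\big\rangle.$$
With $a=a(u)$, direct expansion gives
$$2\zeta_uh_b-\langle h_b,x_u\rangle h_b=2\zeta_uh_a-\langle h_a,x_u\rangle h_a+\ell_{vu}+(h_b\wedge h_a)x_u.$$
Substitute (4.2). The term $W(b)$ contributes $x^\top W(b)x=0$. The terms that depend on $u$ alone are collected in
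$$\omega_u=\mathbb E_\xi\big[2\zeta_uh_a-\langle h_a,x_u\rangle h_a-W(a)x_u\big]-x_u.$$
We obtain the exact formula
$$
\begin{aligned}
f_v={}&\sum w_u\langle x,\omega_u\rangle+\mathbb E_\xi\Big[\Big(\sum w_u\varrho_{vu}\Big)^2+\sum w_u\langle x,\ell_{vu}\rangle\Big]\\
&+\sum_i\mathbb E_\xi\sum w_u\,x^\top\alpha_i(b(v),a(u))\,x_u .
\end{aligned}\tag{4.8}
$$

Replace the first expectation in (4.8) by a mean over $s$ copies of $\xi$. Replace the expectation at level $i$ by a mean over $sY_{i+1}^5$ further independent copies. The same copies are used for all vertices. Repeat this independently $J$ times to get unbiased estimates $f_v^1,\dots,f_v^J$. We call all these copies the *main sample*.

The estimates are polynomials of degree at most $2$ in a parameter vector $\theta$ consisting of:

- the vectors $\omega_u$ for $u\in A$;
- the sampled values of $(\zeta_u)_{u\in A}$ and $(h_a)_{a\in U}$ used for the first expectation;
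- for each $i$, the sampled values of $(h_a)_{a\in U_i}$ used at level $i$.

By (4.1) and (4.5), the dimension of $\theta$ is at most
$$n|A|+Js\big(|A|+n|U|+2B^{20}n|U|\big)\le C'n^2q/d\le C'q/C_0, \tag{4.9}$$
where $C'$ does not depend on $C_0$.

For a tested vertex, let $\varphi_v(\theta,x,\gamma)$ be $1$ if $\max_jf_v^j(x,\gamma)\ge0$, and $0$ otherwise. For an untested vertex put $\varphi_v\equiv1$.

**Lemma 4.3.** *For every $v$ and $\gamma$, we have $\varphi_v(\theta,x_v,\gamma)=1$ with probability at least $1-t$ over the main sample.*

*Proof.* Each $f_v^j(x_v,\gamma)$ is a Gaussian polynomial of degree at most $2$ with mean $f_v(x_v,\gamma)\ge0$. By Lemma 2.2(a), applied to its negative, it is non-negative with probability at least $c_0$. The $J$ estimates are independent. ∎

### 4.5 Fresh data fail the tests

**Lemma 4.4.** *With probability at least $1/10$ over a random vertex $v$, the design and the pilot sample,*
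$$\Pr\big(\varphi_v(\theta,x,\gamma)=0\big)\ge c_0/2.$$
*The inner probability is over the main sample and a fresh standard Gaussian pair $(x,\gamma)$.*

*Proof.* Write $t_u=t_{vu}$ and $F_0=F_{b(v)}$. Let $\tau$ be a median of the $t_u$ over $\mathrm{ne}(v)$. Let $F$ minimize $\sum_{S_1}|z_u-Fx_u|^2$, and put
$$Q=F^\top F-I,\qquad\mu_j=\operatorname{avg}_{S_2}t_u^j,\qquad e_*=\min_{F'}\operatorname{avg}_{S_2}|z_u-F'x_u|^2.$$

*Step 1: four events.*

**(E1)** $|F_v-F_0|\le4T_0\rho_v$.

Call an arc $(v,u)$ *fitted* if $|z_u-F_vx_u|\le2\rho_v$. At least three quarters of the arcs are fitted. Up to an event of probability $e^{-10}$, the vertices $v$ and $b(v)$ are independent uniform neighbours of the random vertex $o$.

By Jensen's inequality and symmetry, with probability at least $\frac12(\frac34)^2$ both arcs to $o$ are fitted and $|z_o-F_0x_o|\le|z_o-F_vx_o|$. In that case $|(F_v-F_0)x_o|\le4\rho_v$. Corollary 3.4 now gives $\Pr(\mathrm{E1})\ge0.27$.

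**(E2)** The vertex $v$ is balanced and tested, and $|\Gamma_v|\ge(1-\eta)|\mathrm{ne}(v)|$. Each $R_i(v)$ is spread and satisfies (4.6) throughout. Each $R_i(v)\cap\Gamma_v$ has at least $(1-2\eta)k$ elements, of which at least $k/3$ have $t_u\le\tau$ and at least $k/3$ have $t_u\ge\tau$.

By Lemmas 3.2 and 4.2 and Chebyshev's inequality, (E2) fails with probability at most $0.03+3\eta'+o(1)\le0.04$.

**(E3)** $\rho_v^2\le800e_*$.

Given $\Gamma_v$ and $k'$, the set $S_2$ is a uniform $k'$-subset of $\Gamma_v$. Add a uniform element $u\in\Gamma_v\setminus S_2$ to obtain a set $S^+$. Let $r_u^+$ be the residual at $u$ of the least squares fit on $S^+$, and let $\mathrm{RSS}$ be the residual sum of squares of that fit. By exchangeability, $|r_u^+|^2\le100\,\mathrm{RSS}/k'$ with probability at least $0.99$.

Suppose that this holds and that $C_2\succeq2nI$, as is the case under (E2). Then the leverage of $u$ is at most $1/2$. Let $F'$ be the least squares fit on $S_2$. The leave-one-out formulas give
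$$|z_u-F'x_u|\le2|r_u^+|,\qquad k'e_*\ge\mathrm{RSS}-2|r_u^+|^2\ge\mathrm{RSS}/2.$$
Thus $|z_u-F'x_u|^2\le800e_*$.

By Markov's inequality, the probability that (E2) holds while this bound fails on more than a tenth of $\Gamma_v\setminus S_2$ is at most $0.1$. Under (E2), nine tenths of $\Gamma_v\setminus S_2$ is more than three quarters of $\mathrm{ne}(v)$. Hence (E2) holds without (E3) with probability at most $0.1$.

**(E4)** $|\operatorname{avg}_{S_2}x_u^\top Qx_u-\operatorname{tr}Q|\le1200\,\varepsilon|Q|$.

The matrix $Q$ does not depend on $R_2(v)$. Suppose that $v$ is balanced and $|\Gamma_v|\ge(1-\eta)|\mathrm{ne}(v)|$. Truncate $y_u=x_u^\top Qx_u-\operatorname{tr}Q$ at $\pm8|Q|/\varepsilon$. Taking expectations over $R_2(v)$ and using (3.1), we get
$$\mathbb E\Big|\frac1k\sum_{R_2(v)}y_u\Big|\le\Big(3\varepsilon+\frac8{\varepsilon\sqrt k}\Big)|Q|,\qquad\mathbb E\,\frac1k\sum_{R_2(v)\setminus\Gamma_v}|y_u|\le\Big(\frac{8\eta}\varepsilon+\varepsilon\Big)|Q|.$$
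The two bounds add up to at most $6\varepsilon|Q|$. By Markov's inequality, (E2) holds without (E4) with probability at most $0.01$.

All four events therefore hold with probability at least $0.12$. We assume them from now on. Recall that the constants $C,c$ below depend only on $K$.

*Step 2: comparison of scales.* By (E2) we have $\tau^2\le3\mu_2$ and $\tau^4\le3\mu_4$. By (4.6) and the choice of $S_1$, we have $t_u\le2\tau$ on $S_1$. Since $R_1(v)$ is spread, it follows that
$$|F-F_0|\le C\tau. \tag{4.10}$$
Also $\|C_2\|\le(1+2\varepsilon)k'$.

Since $v$ is balanced, $\operatorname{avg}_{\mathrm{ne}(v)}|(F_v-F_0)x_u|^2\le2|F_v-F_0|^2$. Together with (E1) and the definition of $F_v$, this shows that $t_u\le C\rho_v$ on more than half of $\mathrm{ne}(v)$. By (E3) we conclude that $\tau^2\le Ce_*$.

Compare $F'$ with $F_0$ on the elements of $S_2$ with $t_u\le\tau$. There are at least $k/3$ of them, and $R_2(v)$ is spread. This gives $|F'-F_0|^2\le C(e_*+\tau^2)\le Ce_*$, and hence $\mu_2\le Ce_*$.

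Put $r_u=z_u-Fx_u$ and $e=\operatorname{avg}_{S_2}|r_u|^2$. Using (4.10) for the last inequality, we have
$$0<c\mu_2\le e_*\le e\le C\mu_2. \tag{4.11}$$
Positivity holds because $k'>n$ and the $z_u$ are linearly independent.

*Step 3: the mean and variance of $f_v$.* Let $D=\operatorname{avg}_{S_2}r_ux_u^\top$. By (4.7),
$$f_v=\Big|(F+D)x+\frac\lambda{\sqrt{k'}}\sum_{S_2}\gamma_ur_u\Big|^2-|x|^2.$$
The equation $|z_u|=|x_u|$ reads
$$x_u^\top Qx_u+2\langle F^\top r_u,x_u\rangle+|r_u|^2=0. \tag{4.12}$$
Averaging (4.12) over $S_2$, we find
$$\mathbb E_{x,\gamma}f_v=\big(\operatorname{tr}Q-\operatorname{avg}_{S_2}x_u^\top Qx_u\big)-e+|D|^2+\lambda^2e.$$
The bound on $\|C_2\|$ gives $|D|^2\le2e$ and
$$e_*\le\operatorname{avg}_{S_2}|r_u-Dx_u|^2\le e-(1-2\varepsilon)|D|^2.$$
With (E4), therefore,
$$\mathbb Ef_v\le C\varepsilon|Q|-e_*+(4\varepsilon+\lambda^2)e. \tag{4.13}$$

Let $\sigma^2=\operatorname{Var}_{x,\gamma}f_v$. The parts of $f_v$ that are quadratic in $x$, bilinear, and quadratic in $\gamma$ are uncorrelated. Hence
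$$\sigma^2\ge2\,|Q+F^\top D+D^\top F+D^\top D|^2+4\lambda^2\operatorname{avg}_{S_2}|(F+D)^\top r_u|^2.$$
Put $g^2=\operatorname{avg}_{S_2}|F^\top r_u|^2$. The second term gives $g\le\sigma/\lambda+2e$. Since $|F^\top D|\le2g$, the first term then gives
$$|Q|+g\le C(\sigma/\lambda+\mu_2). \tag{4.14}$$

Insert (4.11) and (4.14) in (4.13). Choosing first $\lambda$ and then $\varepsilon$ small, we obtain $\mathbb Ef_v\le c_0\sigma/2-c\mu_2$. By Lemma 2.2(a),
$$\Pr_{x,\gamma}\big(f_v\le-c(\sigma+\mu_2)\big)\ge c_0. \tag{4.15}$$

*Step 4: the error of the estimates.* On $S_2$ we have $|x_u|^2\le2n$. So (4.12) and (4.10) give
$$\operatorname{avg}_{S_2}|r_u|^4\le Cn(|Q|^2+g^2),\qquad\operatorname{avg}_{S_2}|(F-F_0)x_u|^4\le Cn\tau^4.$$
With (4.14) this yields
$$\mu_4\le C\lambda^{-2}n(\sigma+\mu_2)^2. \tag{4.16}$$

By (4.7), $w_u=\langle p_u,x\rangle+\langle p'_u,\gamma\rangle$. Here $p_u=x_u/k'$ on $S_2$, and $p_u=(I-C_2/k')C_1^{-1}x_u$ on $S_1$. The matrices with columns $p_u$ and $p'_u$ have operator norm at most $C/\sqrt k$, and $|p_u|\le C\sqrt n/k$. For any vectors $y_u\in\mathbb R^n$, adding the variance and the squared mean gives
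$$\mathbb E_{x,\gamma}\Big(\sum w_u\langle x,y_u\rangle\Big)^2\le\frac Ck\sum|y_u|^2+Cn\Big(\frac1k\sum|y_u|\Big)^2. \tag{4.17}$$

Take $y_u$ to be the sampling error of $\ell_{vu}+\sum_i\alpha_i(b(v),a(u))x_u$ in the estimate $f_v^j$. The samples at different levels are independent, so their variances add. Since the arc is good and satisfies (4.6),
$$\mathbb E|y_u|^2\le \mathbb E_\xi\Psi_{vu}/s\le8Lt_u^4/s.$$
By Minkowski's inequality, the expectation of (4.17) is at most $CL(\mu_4+n\mu_2^2)/s$.

The remaining term $(\sum w_u\varrho_{vu})^2$ has mean square sampling error
$$\frac2s\,\mathbb E_{x,\gamma}\Big|\sum w_u(z_u-F_0x_u)\Big|^4\le\frac{C\mu_2^2}s.$$
Using (4.16), we conclude that
$$\mathbb E(f_v^j-f_v)^2\le CL\lambda^{-2}\,\frac ns\,(\sigma+\mu_2)^2.$$

Choose $s/n$ large. By Chebyshev's inequality, all $J$ errors are then smaller than the margin in (4.15), except with probability at most $c_0/2$. Hence all the $f_v^j$ are negative with probability at least $c_0/2$. ∎

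### 4.6 Counting the tests

Fix a design satisfying (4.1), and condition on $(x_u)_{u\in A}$. The functions $\varphi_v(\theta,x,\gamma)$, viewed as functions of a free parameter $\theta$, are determined by three kinds of discrete information.

- *The tower.* By (4.4) there are $e^{o(q)}$ possibilities.
- *The vertices $a(u)$ for $u\in A$.* There are at most $m^{|A|}=e^{o(q)}$ possibilities.
- *The tested vertices and their sets $S_1,S_2$.* Given the first two items, these are determined by the signs of at most $2k^2q$ polynomials of degree at most $4$. The variables are the pilot values of $(\zeta_u)_{u\in A}$ and $(h_a)_{a\in U}$, and there are at most $q/d^{1/3}$ of them. Lemma 2.3(a) leaves $e^{o(q)}$ possibilities.

The resulting list does not depend on the vectors $x_v$ with $v\notin A$. Give each vertex an independent standard Gaussian vector $\gamma^v\in\mathbb R^{\mathrm{ne}(v)}$. Apply Lemma 2.3(b) to the pairs $(x_v,\gamma^v)$ for each member of the list, recalling that $\varphi_v\equiv1$ on $A$. By (4.9) we may choose $C_0$ so large that, with overwhelming probability,
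$$\frac1q\sum_v\varphi_v(\theta,x_v,\gamma^v)\le\frac1q\sum_v\mathbb E_{x,\gamma}\varphi_v(\theta,x,\gamma)+t \tag{4.18}$$
for every member of the list and every $\theta$.

By Remark 2.5, we can exclude one last set of data so that the following holds. Given the data, (4.1) and (4.18) hold with probability at least $1-2t$ over the design and the $\gamma^v$.

Now take the tests built from the completion $z$, and average over all auxiliary randomness. By Lemma 4.3, the left side of (4.18) has mean at least $1-t$. By Lemma 4.4, the first term on the right has mean at most
$$1-\frac1{10K}\cdot\frac{c_0}2=1-5t.$$
Therefore $1-t\le(1-5t)+t+2t$, which is false. So no completion exists outside the excluded sets of data, and Theorem 1.1 is proved. ∎

## 5 Some applications of Theorem 1.1

### 5.1 Median Gaussian ranks of regular and arbitrary graphs

**Corollary 5.1.** *There is an absolute constant $c>0$ such that every $d$-regular graph has $\mathrm r_m(G)\ge c\sqrt d$. Every graph on $p$ vertices with at least one edge satisfies*
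$$c\sqrt{\frac{\delta^*(G)}{\log(32p/\delta^*(G))}}\le \mathrm r_m(G)\le \mathrm r_w(G)\le \mathrm r(G)\le\delta^*(G)+1.$$

*Proof.* We may assume $c\le1$ in Theorem 1.1. Its hypothesis forces $q>c^{-2}$, so that $e^{-cq}<1/2$. This proves the first claim.

For the second we use [10, Proposition 1.10]. It states that a graph with $p$ vertices and average degree $D$ has a subgraph of average degree at least $D/(100\log(32p/D))$ whose maximum degree is at most four times its minimum degree. Apply it inside a subgraph of minimum degree $\delta^*(G)$, and use Theorem 1.1 with $K=4$. The upper bounds come from (R1). ∎

For fixed $n$ the logarithm can be reduced. Janzer and Sudakov [17] show that average degree $C_d\log\log\Delta$ forces a $d$-regular subgraph, where $\Delta$ is the maximum degree. Thus $\mathrm r_m(G)\le n$ implies $\delta^*(G)=O_n(\log\log\Delta)$.

### 5.2 Correlated variables

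**Corollary 5.2.** *Let $G$ be as in Theorem 1.1. Suppose that the correlation matrix $R$ of the sampling distribution has condition number at most $\Lambda$. There is $c=c(K)>0$ such that, if $n^3\le cd/\Lambda^2$, the MLE exists with probability at most $\exp(-cq/(n\Lambda^3))$.*

*Proof.* We may assume $\Sigma=R$. Let $\rho=c_1/(n\Lambda^2)$, with $c_1$ small. Keep each vertex of the given subgraph independently with probability $\rho$. Call a kept vertex $v$ bad if it has more than $2K\rho d$ kept neighbours, or if $\sum R_{uv}^2>100\rho\Lambda$, the sum being over the kept $u\ne v$.

We have $\sum_uR_{uv}^2\le\Lambda$. So at most $1/(50\rho)$ edges at each vertex have $R_{uv}^2>50\rho\Lambda$. These are a small fraction of the edges, since $\rho d$ is large. For any other edge, condition on both ends being kept. By the inequalities of Markov and Chebyshev, neither end is bad with probability at least $0.9$.

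The expected number of edges between kept vertices that are not bad is thus at least $\frac38\rho^2qd$. In some outcome this number exceeds $\rho d/8$ times the number of kept vertices by at least $\rho^2qd/4$. Delete the bad vertices, and then repeatedly delete vertices of degree below $\rho d/8$. What remains is a subgraph $H$ with degrees in $[\rho d/8,\,2K\rho d]$ and with $q'\ge\rho q/(4K)$ vertices. Its correlation matrix satisfies $|R_H-I|^2\le100\rho\Lambda q'$.

By Theorem 1.1, the event $E$ that the MLE for $H$ exists has $\Pr_I(E)\le e^{-c_2q'}$. Let $\mathcal L$ be the likelihood ratio of $R_H$ to $I$ for $n$ observations, and put $a=1/(2\Lambda)$. The eigenvalues $\lambda_i$ of $R_H$ lie in $[1/\Lambda,\Lambda]$, so
$$\log\mathbb E_I\mathcal L^{1+a}=-\frac n2\sum_i\Big(a\log\lambda_i+\log\big(1-a(\lambda_i-1)\big)\Big)\le n\sum_i(\lambda_i-1)^2.$$
Hölder's inequality now gives
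$$\Pr{}_{R}(E)\le\exp\Big(100n\rho\Lambda q'-\frac{c_2q'}{2\Lambda+1}\Big).$$
The claim follows when $c_1$ is small in terms of $c_2$. ∎

### 5.3 Bipartite graphs and the sharpness of the bounds

**Proposition 5.3.** *Let $G$ be bipartite with $p$ vertices and parts $V_1,V_2$, and let $\Sigma=I$. The probability that the MLE exists is*

*(i) equal to $1$ if $n(n+1)/2\ge p$;*

*(ii) at least $2^{-p}$ if $n\ge2$;*

*(iii) at least $1-1/p$ if $n\ge C(\sqrt{|V_1|\log p}+\log p)$.*

*Proof.* We use separation by a quadric, as in [7], where (i) already appears. Suppose that a symmetric matrix $T$ has $x_v^\top Tx_v>0$ on $V_1$ and $x_v^\top Tx_v<0$ on $V_2$. Multiply the vectors of $V_1$ by $I-\epsilon T$ and those of $V_2$ by its inverse. This preserves inner products along edges, and for small $\epsilon>0$ it shortens every vector. Adding a positive diagonal matrix to the new Gram matrix gives the matrix $P$ of Proposition 2.1.

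In case (i) the matrices $x_vx_v^\top$ are almost surely linearly independent, so such a $T$ exists. In case (ii) take $T=\operatorname{diag}(1,-1,0,\dots,0)$.

In case (iii) take $T=\sum_{u\in V_1}(x_ux_u^\top-I)-\frac n4I$. Given $x_v$,
$$\frac{x_v^\top Tx_v}{|x_v|^2}=\sum_{u\in V_1\setminus\{v\}}(\chi_u^2-1)-\frac n4+\mathbf 1(v\in V_1)\,(|x_v|^2-1),$$
where the $\chi_u$ are independent standard normal variables. By the chi-square tail bounds, with probability at least $1-1/p$ every such sum is less than $n/4$ in absolute value and every $|x_v|^2-1$ exceeds $n/2$. ∎

By (i), $\mathrm r_m(K_{d,d})\le\lceil2\sqrt d\rceil$, while $\mathrm r_m(K_{d+1})=d+1$. By (ii), the exponent in Theorem 1.1 has the right order. Finally, (R2) and (iii) give
$$\mathrm r_w(K_{a,a^2})=a+1,\qquad \mathrm r_m(K_{a,a^2})\le C\sqrt{a\log a}.$$
So the answer to the D&L problem (I) can be nearly the square of the number of observations that suffices with high probability. By Corollary 5.1, the gap is never larger, up to a logarithmic factor.

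Three questions are left open here. We do not locate $\mathrm r_m(G)$ between the two bounds for each individual graph. We also do not know whether the logarithm in Corollary 5.1 is needed, or whether the exponent $1/3$ implied by Corollary 5.2 can be raised to $1/2$.

## Appendix A

**Lemma A.1.** *Consider a finite multigraph with $N$ vertices and edge lengths $l(e)\ge0$. Let $0<\beta<1/2$ and $M\ge2$, and put $y=(C\beta^{-1}\log M)^2$ for a large absolute constant $C$. There is a rooted spanning forest with at most $N/M$ marked roots such that all but a fraction $\beta$ of the edges $e$ satisfy one of the following.*

1. *The ends of $e$ are joined by a forest path of length at most $y\,l(e)$.*
2. *Each end of $e$ is joined to a marked root by a forest path of length at most $y\,l(e)$.*

*Proof.* Put $r=\lceil3\beta^{-1}\log(6M)\rceil$ and $y_0=9r+4$. An edge has *class* $j$ if its length lies in $(y_0^{j-1},y_0^j]$. Start with a rooted spanning forest of the edges of length zero, with no marks. Process the classes in increasing order. Before stage $j$, every vertex will be within forest distance $y_0^j$ of its root.

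At stage $j$, call two trees adjacent if an edge of class $j$ joins them. Repeatedly pick an unmarked tree not yet used at this stage, and grow a ball from it among the unused unmarked trees, as follows.

- If no such tree is adjacent to the ball, stop.
- Otherwise toss a coin. With probability $\beta/3$ stop. With the remaining probability add all such adjacent trees, each by one edge.
- If $r$ layers have been added, stop and mark the root of the starting tree.

Each ball is a tree rooted at the root of its starting tree, and its radius is at most $(3r+1)y_0^j$.

When all balls are grown, simultaneously attach each unmarked ball that is adjacent to a marked tree to one such tree, keeping the marked root. All radii are now at most $(9r+4)y_0^j=y_0^{j+1}$, as required. Later stages change neither existing paths nor marked roots.

An edge of class $j$ satisfies (1) or (2) with $y=2y_0^2$, unless its ends lie in two different unmarked balls. For that to happen, the first ball to reach one end must be stopped by the very next toss. This has probability at most $\beta/3$.

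Each ball for which a coin is tossed reduces the number of trees with probability at least $1/2$. So the expected number of such balls, over all stages, is at most $2N$. Each is marked with probability at most $(1-\beta/3)^r\le1/(6M)$. The expected number of marks is therefore at most $N/(3M)$. By Markov's inequality, both required bounds hold with positive probability. ∎

## Appendix B

*Proof of Lemma 3.2.* We bound the probability of each local failure and then apply Lemma 2.4.

(1) We have $\Pr(|x_u|^2>2n)\le e^{-cn}$. Use Lemma 2.4 with $r=K$.

(2) Fix $v$, and let $X$ be the matrix with rows $x_u^\top$, $u\in\mathrm{ne}(v)$. Let $\psi(y)$ be either $y$ or $(|y|-8/\varepsilon)_+$, and put
$$\Phi(X)=\sup_{|M|\le1}\operatorname{avg}_{\mathrm{ne}(v)}\psi\big(x_u^\top Mx_u-\operatorname{tr}M\big)\ge0.$$
For fixed $M$ the mean of each term is at most $\varepsilon/16$. Symmetrization and the contraction principle [8] give
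$$\mathbb E\Phi\le\varepsilon/16+2\sqrt{(n^2+n)/d}\le\varepsilon/8.$$

The convex set $\{\|X\|\le2|\mathrm{ne}(v)|^{1/2}\}$ has probability at least $1-e^{-cd}$. On this set $\Phi$ is $4/\sqrt d$-Lipschitz. Extend $\Phi$ from this set with the same Lipschitz constant. The extension has median at most $\varepsilon/2$, so Gaussian concentration gives $\Pr(\Phi>\varepsilon)\le e^{-c'd}$. Use Lemma 2.4 with $r=K^2d$.

(3) Fix a set of $k$ vertices. The upper bound in the definition of a spread set fails with probability at most $e^{-c'k}$, by the standard bound on the norm of a Gaussian matrix.

Each slab $\{x:10|\langle\theta,x\rangle|<|\theta|\}$ has probability at most $0.08$. By Lemma 2.3(b), except with probability $e^{-ck}$, no such slab contains more than $k/8$ of the $k$ points. In that case any $k/4$ of the points satisfy $\sum\langle\theta,x_u\rangle^2\ge k|\theta|^2/800$ for every $\theta$. Use Lemma 2.4 with $r=Kk$. ∎
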